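\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorema}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
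\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\hgt}{ht}

\title[Reconstructing the chiral universal centralizer]{Reconstructing the chiral universal centralizer from the center at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ZZ$ be the center of the affine chiral algebra of a simple Lie algebra $\g$ at the critical level, and let $\W_\hbar$ be its quantization. Let $\B_G$ be the two-sided Drinfeld--Sokolov reduction of the critical chiral differential operators on a group $G$ with Lie algebra $\g$. Fortuna identified one block of $\B_G$ with the chiral envelope $U(\Omega^c(\ZZ))$ attached to the first order of $\W_\hbar$. We prove that this block determines the whole chiral algebra: the $\B_G$ are the only proper simple unramified extensions of $U(\Omega^c(\ZZ))$ in which $\ZZ$ is its own centralizer. We also recover all the blocks and their product from $\W_\hbar$ to all orders in $\hbar$.
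\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\g$ be a simple complex Lie algebra of rank $\ell$, with Killing form $(\,,)$. Denote by $Q\subset P$ the root and weight lattices, by $\alpha_i$ the simple roots, by $Q^+$ the monoid they generate, and by $P^+$ the dominant weights. For $\la\in P^+$ let $V^\la$ be the irreducible representation and $V^{\la^*}$ its dual. Let $G$ be a connected group with Lie algebra $\g$ and character lattice $\Lambda$, and put $\Lambda^+=\Lambda\cap P^+$.

We use the language of vertex algebras, and write $\partial$ for the translation operator. Conformal weights are allowed to be negative, and weight spaces to be infinite dimensional. Our isomorphisms preserve a conformal vector, so they give isomorphisms of chiral algebras on every smooth curve \cite{FB}.

Put $R=\CC[[\hbar]]$ and $K=\CC((\hbar))$. Let $\VV^\la_\hbar$ be the Weyl module over $R$ at the level $\kappa_{crit}+\hbar(\,,)$, and let $\Psi$ be the functor of quantum Drinfeld--Sokolov reduction. The W-algebra $\W_\hbar=\Psi(\VV^0_\hbar)$ is a flat deformation of the Feigin--Frenkel center $\ZZ$, which thereby acquires a Poisson bracket.

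The algebra $\D_\hbar$ of chiral differential operators on $G$ carries commuting Kac--Moody actions with parameters $\hbar$ and $-\hbar$ \cite{AG}. We always twist the second one by the diagram automorphism that sends $\la$ to $\la^*$. Reducing on both sides gives maps
\[
\W_\hbar\longrightarrow \B_{G,\hbar}:=(\Psi\boxtimes\Psi)(\D_\hbar)\longleftarrow \W_{-\hbar}.
\]
At $\hbar=0$ they give one and the same embedding of $\ZZ$ into
\[
\B_G:=(\Psi\boxtimes\Psi)(\D_{crit}),
\]
by \cite[Theorem 5.4]{FG1}. The algebra $\B_G$ is called the \emph{chiral universal centralizer} at the critical level. It is simple \cite{Ar,AM}. According to the support of the action of $\ZZ$, it is a direct sum of blocks $\B^\la$, $\la\in\Lambda^+$.

The first order of the deformation $\W_\hbar$ defines a chiral extension $\Omega^c(\ZZ)$ of the algebroid $\Omega^1(\ZZ)$. The main theorem of Fortuna \cite{Fo} identifies its chiral envelope with one block:
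\begin{equation}\label{fortuna}
U(\Omega^c(\ZZ))\simeq\B^0 .
\end{equation}
We will extend this to all blocks, to the product between them, and to all orders in $\hbar$.

\subsection{}{\scshape The algebra $\U_\hbar$.}
Let $w\mapsto\bar w$ be the isomorphism $\W_\hbar\to\W_{-\hbar}$ that changes the sign of $\hbar$. Put
\[
X(w)=\frac{w\otimes1-1\otimes\bar w}{\hbar}\in(\W_\hbar\otimes_R\W_{-\hbar})\otimes_RK .
\]
Up to a factor $2$, this is the expression used in \cite{Fo} to prove \eqref{fortuna}.

\begin{defn}
Let $\U_\hbar$ be the vertex $R$-algebra generated by the elements $w\otimes1$ and $X(w)$. Put $T^\la_{\pm}=\Psi(\VV^\la_{\pm\hbar}\otimes_RK)$, and let
\[
\M^\la_\hbar\subset T^\la_+\otimes_KT^\la_-
\]
be the $\U_\hbar$-module generated by the tensor product $e^\la$ of the highest weight vectors. Denote by $\U$ and $M^\la$ the reductions modulo $\hbar$.
\end{defn}

These objects involve only the W-algebra and its modules. We will see that $\U=\B^0$. Hence $\U\simeq U(\Omega^c(\ZZ))$ by \eqref{fortuna}.

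Recall that $\ZZ$ is the algebra of functions on opers on the disc for the dual Lie algebra $\check\g$. Let $S_1,\dots,S_\ell\in\ZZ$ be the generators given by the canonical form of an oper. They are quasi-primary, of weights $d_j\ge2$, and we take $S:=S_1$ to be the Segal--Sugawara vector. Choose quasi-primary lifts $W_j\in\W_\hbar$, with $W_1$ equal to $\hbar$ times the conformal vector, and put $X_j=X(W_j)$. Then $L:=X_1$ is a conformal vector of $\U_\hbar$.

Write $S_{j,n}$ and $X_{j,n}$ for the modes that lower the weight by $n$, and put $Z=\CC[S_{j,n}]_{n\in\Z}$. The opers without monodromy on the punctured disc form a disjoint union of schemes $\Op^\la$, $\la\in P^+$. Let $I^\la\subset Z$ be the ideal of $\Op^\la$, and put $\z^\la=Z/I^\la$. For a $\U$-module $N$ set
\[
N^{(\la)}=\{v\in N\mid I^\la v=0\}.
\]

\begin{defn}
Let $\A\supset\U$ be a vertex algebra with conformal vector $L$ and integer weights. Denote by $\A^\la$ the $\U$-submodule generated by $\A^{(\la)}$. We call $\A$ an \emph{unramified extension} of $\U$ if $\A=\sum_\la\A^\la$ and the weights of each $\A^\la$ are bounded below.
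\end{defn}

Note that $\A^{(0)}$ is the centralizer of $\ZZ$ in $\A$. It is equal to $\ZZ$ exactly when $\A^0=\U$, that is, when \eqref{fortuna} holds for $\A$.

\subsection{}{\scshape Main Theorem.}
Our main result says that \eqref{fortuna} characterizes the whole of $\B_G$.

\begin{Theorema}\label{main}
Up to isomorphisms that are the identity on $\U$, the simple unramified extensions of $\U\simeq U(\Omega^c(\ZZ))$ in which $\ZZ$ is its own centralizer are $\U$ itself and the algebras $\B_G$, one for each lattice $Q\subset\Lambda\subset P$.
\end{Theorema}

The blocks $\A^\la$ with $\la\ne0$ are not prescribed, and they are not assumed to be semisimple or finitely generated. The second result treats the entire deformation.

\begin{Theorema}\label{main2}
There is an isomorphism of $\U_\hbar$-modules
\[
\B_{G,\hbar}\simeq\bigoplus_{\la\in\Lambda^+}\M^\la_\hbar .
\]
Suppose that the right hand side is given any structure of vertex $R$-algebra that extends its $\U_\hbar$-module structure, has conformal vector $L$, and is simple modulo $\hbar$. Then it is isomorphic to $\B_{G,\hbar}$ as an extension of $\U_\hbar$.
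\end{Theorema}

\subsection{}
Frenkel and Gaitsgory \cite{FG4} described the blocks of $\D_{crit}$ as bimodules. The first assertion of Theorem \ref{main2} is a short consequence of their work. In \cite{GLC} their equivalence with sheaves on monodromy-free opers is made compatible with factorization and with duality. Neither paper classifies extensions, which is our concern here.

The closest uniqueness theorems that we know are those of McRae and Yang \cite{MY}, for the chiral universal centralizer of $SL_2$ at level $-1$, and of Simon \cite{Si}, for chiral differential operators at generic level. Both prescribe the underlying module, and both work at a non-critical level, where a semisimple tensor category is available. The passage from $\W_\hbar\otimes\W_{-\hbar}$ to $\U$ is a Galilean contraction in the sense of \cite{RR}. Beem and Nair \cite{BN} and Furihata \cite{Fu} gave a free field realization of $\B_G$ modeled on the Toda lattice. It suggested the argument of Section \ref{delta}, although we do not use it.

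\subsection{}{\scshape Structure of the proof.}
In Section \ref{reform} we deduce both theorems from four propositions. Section \ref{blocks} identifies the blocks of $\B_{G,\hbar}$. Section \ref{cartan} uses the Gaudin model to bound intertwining operators, and constructs a degenerate product on $\bigoplus M^\la$. In Section \ref{simple} we determine the blocks of a simple extension by following the largest eigenvalue of a Gaudin Hamiltonian along a real interval. In Section \ref{delta} we show that the degenerate product has only one deformation parameter for each simple root.

\section{Reformulation of the Theorems}\label{reform}

\subsection{}
We begin with the additive statement.

\begin{prop}\label{pA}
We have $\B_{G,\hbar}=\bigoplus_{\la\in\Lambda^+}\M^\la_\hbar$, with conformal vector $L$. The weight spaces of $\M^\la_\hbar$ are free of finite rank over $R$, and $M^\la=\B^\la$. The module $M^\la$ is simple, and $(M^\la)^{(\la)}=\z^\la e^\la\simeq\z^\la$. Its lowest weight space is $\CC e^\la$, of weight $-2\langle\la,\check\rho\rangle$.
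\end{prop}

In particular $\U$ and $\B_G$ have the properties required in Theorem \ref{main}.

For a submonoid $\Gamma\subset P^+$ put $\C_\Gamma=\bigoplus_{\la\in\Gamma}M^\la$, and let $\C=\C_{P^+}$. By a \emph{product} on $\C_\Gamma$ we mean a vertex algebra structure $Y$ that extends the $\U$-module structure and has conformal vector $L$. It is \emph{normalized} if $e^\la_{(-1)}e^\mu=e^{\la+\mu}$ for all $\la,\mu\in\Gamma$. We write $Y=\sum_\beta Y^\beta$, where $Y^\beta$ consists of intertwining operators
\begin{equation}\label{degree}
M^\la\otimes M^\mu\to M^{\la+\mu-\beta}((z)).
\end{equation}
Here $M^\nu=0$ if $\nu$ is not dominant.

\begin{prop}\label{pB}
An intertwining operator $M^\la\otimes M^\mu\to M^\nu((z))$ vanishes unless $V^\nu\subset V^\la\otimes V^\mu$. There is a normalized product on $\C$ whose only component is $Y^0$. Every intertwining operator $M^\la\otimes M^\mu\to M^{\la+\mu}((z))$ is a multiple of this one.
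\end{prop}

We call this $Y^0$ the \emph{Cartan product}. Thus a normalized product is the Cartan product plus components of degrees $0\ne\beta\in Q^+$.

\begin{prop}\label{pC}
Let $\A$ be a simple unramified extension with $\A^{(0)}=\ZZ$. Then $\A\simeq\C_\Gamma$ as a $\U$-module, for a submonoid $\Gamma$ stable under $\la\mapsto\la^*$. For $\la,\mu\in\Gamma$, the components $M^\la\otimes M^\mu\to M^{\la+\mu}((z))$ and $M^\la\otimes M^{\la^*}\to M^0((z))$ of its product are non-zero.
\end{prop}

Let $0\ne\beta\in Q^+$. A \emph{cocycle of degree $\beta$} on $\C_\Gamma$ is a family $\phi$ of intertwining operators \eqref{degree}, for $\la,\mu\in\Gamma$, such that $Y^0+\epsilon\phi$ makes $\C_\Gamma\oplus\epsilon\C$ a vertex algebra, where $\epsilon^2=0$. This is a linear condition on $\phi$.

\begin{prop}\label{pD}
Suppose that $\beta\in\Z\Gamma$. The space of cocycles of degree $\beta$ on $\C_\Gamma$ has dimension at most one if $\beta$ is a simple root, and is zero otherwise.
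\end{prop}

These propositions are proved in Sections \ref{blocks}--\ref{delta}, in this order. We assume them for the rest of this section.

\subsection{}
Let $Y$ be a normalized product. For $c\in\CC^\ell$ put $Y_c=\sum c^\beta Y^\beta$, where $c^{\sum n_i\alpha_i}=\prod c_i^{n_i}$. The Borcherds identity splits according to the degree $\beta$. Hence $Y_c$ is again a normalized product, and each $Y^{\alpha_i}$ is a cocycle. If all $c_i\ne0$, then $Y_c\simeq Y$: extend $\beta\mapsto c^\beta$ to a character of $P$ and rescale the blocks by it.

\begin{lem}\label{compare}
Let $Y$ and $Y'$ be normalized products on $\C_\Gamma$ and $\C_{\Gamma'}$, where $\Gamma\subset\Gamma'\subset\Z\Gamma$. If $Y^{\alpha_i}=Y'^{\alpha_i}$ on $\C_\Gamma\otimes\C_\Gamma$ for all $i$, then $Y=Y'$ on $\C_\Gamma\otimes\C_\Gamma$.
\end{lem}

\begin{proof}
Suppose not, and take $\beta$ of minimal height such that $\phi=Y'^\beta-Y^\beta$ is non-zero on $\C_\Gamma\otimes\C_\Gamma$. Then $\beta\in\Z\Gamma$ and $\hgt\beta\ge2$. Subtract the degree $\beta$ parts of the two Borcherds identities, for arguments in $\C_\Gamma$. The terms in which both factors have non-zero degree cancel. What remains says that $\phi$ is a cocycle, contrary to Proposition \ref{pD}.
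\end{proof}

\subsection{}{\scshape Proof of Theorem \ref{main}.}
Let $\A=(\C_\Gamma,Y)$ be as in Proposition \ref{pC}. If $\Gamma=0$, then $\A=\U$. So suppose that $\Gamma\ne0$.

\smallskip
\emph{Step 1: we may assume that $Y$ is normalized.} The vector $e^\la_{(n)}e^\mu$ lies in $\bigoplus_{\beta\in Q^+}M^{\la+\mu-\beta}$. Comparing weights, it is zero for $n\ge0$, and it is a multiple of $e^{\la+\mu}$ for $n=-1$. This multiple is non-zero by Propositions \ref{pB} and \ref{pC}. So the $e^\la$ span a commutative associative $\Gamma$-graded domain. Inverting them gives a commutative twisted group algebra of the free abelian group $\Z\Gamma$. Such an algebra is untwisted, so we can rescale the $e^\la$ as required.

\smallskip
\emph{Step 2: $Y^{\alpha_i}\ne0$ for every $i$.} Suppose that $Y^{\alpha_i}=0$. Take $c_i=0$ and $c_k=1$ for $k\ne i$. By Lemma \ref{compare} we have $Y=Y_c$, so $Y^\beta=0$ whenever $\beta$ involves $\alpha_i$. But $Y^{\la+\la^*}\ne0$ for $0\ne\la\in\Gamma$, and a non-zero dominant weight involves every simple root. This is a contradiction.

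It follows that $\Lambda:=\Z\Gamma$ contains $Q$. Let $G$ be the corresponding group. By Step 1 we can write $\B_G=(\C_{\Lambda^+},Y')$ with $Y'$ normalized.

\smallskip
\emph{Step 3: $\A$ embeds into $\B_G$.} By Step 2 and Proposition \ref{pD}, we have $Y'^{\alpha_i}=c_iY^{\alpha_i}$ on $\C_\Gamma$ for some $c_i\in\CC$. Lemma \ref{compare} gives $Y'=Y_c$ on $\C_\Gamma$. For $0\ne\la\in\Gamma$ the component $Y'^{\la+\la^*}$ is non-zero on $M^\la\otimes M^{\la^*}$, by Proposition \ref{pC} for $\B_G$. Hence all $c_i\ne0$, and $\A\simeq(\C_\Gamma,Y_c)$ is a subalgebra of $\B_G$.

\smallskip
\emph{Step 4: $\Gamma=\Lambda^+$.} Let $\A^\perp$ be the largest $\A$-submodule of $\B_G$ with zero projection to $M^0$. The submodule generated by a vector $b$ is spanned by the $a_{(n)}b$, $a\in\A$. So Proposition \ref{pB} shows that $M^\mu\subset\A^\perp$ for $\mu\in\Lambda^+\setminus\Gamma$. Given such a $\mu$, choose $\la\in\Gamma$ with $\la+\mu\in\Gamma$. Then $e^{\la+\mu}=e^\la_{(-1)}e^\mu$ lies in $\A\cap\A^\perp$. But this is a proper ideal of $\A$, hence zero. \qed

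\begin{remark}
The same argument shows that the normalized products on $\C_{\Lambda^+}$ are exactly the $Y'_c$, $c\in\CC^\ell$. This is a chiral analogue of the description of the equivariant multiplications on $\bigoplus V^\la\otimes V^{\la^*}$ by Vinberg's family; see \cite{AB}.
\end{remark}

\subsection{}{\scshape Proof of Theorem \ref{main2}.}
The first assertion is part of Proposition \ref{pA}. Let $Y$ be a product as in the second assertion, and let $Y'$ be the product of $\B_{G,\hbar}$.

The modules $\M^\la_\hbar$ are free over $R$. So a non-zero intertwining operator or cocycle over $R$ is a power of $\hbar$ times one with non-zero reduction. Consequently $Y$ and $Y'$ have components only in degrees $\beta\in Q^+$, and their degree $0$ components are determined by the vectors $e^\la_{(-1)}e^\mu$. These are unit multiples of $e^{\la+\mu}$, by Step 1 applied to the reductions. As in Step 1, we may normalize both products, and then $Y^0=Y'^0$.

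For the same reason there are no non-zero cocycles over $R$ of height at least $2$, so Lemma \ref{compare} holds over $R$. By Step 2, the cocycles $Y^{\alpha_i}$ and $Y'^{\alpha_i}$ have non-zero reductions. Applying Proposition \ref{pD} order by order in $\hbar$, we find $c_i\in R^\times$ with $Y'^{\alpha_i}=c_iY^{\alpha_i}$. Hence $Y'=Y_c$. Finally $Y_c\simeq Y$, because the group $R^\times$ is divisible. \qed

\section{Construction of the blocks}\label{blocks}

\subsection{}
Let $w,w'\in\W_\hbar$ and $n\ge0$. Then $w_{(n)}w'=\hbar b$ for some $b\in\W_\hbar$, and
\[
X(w)_{(n)}(w'\otimes1)=b\otimes1,\qquad X(w)_{(n)}X(w')=X(b).
\]
Moreover $X$ commutes with $\partial$, we have $X(\hbar w)=w\otimes1+1\otimes\bar w$, and
\[
X(w_{(-1)}w')=X(w)_{(-1)}(1\otimes\bar w')+(w\otimes1)_{(-1)}X(w').
\]
Hence $\U$ is generated by the $S_j$ and $X_j$. Give the modes $S_{j,n}$ order $0$, and give $X_{j,n}$ order $1$ and symbol $dS_{j,n}$. For $g\in Z$ put $X_g=\sum\frac{\partial g}{\partial S_{j,n}}X_{j,n}$. The formulas above show that on any $\U$-module
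\begin{equation}\label{comm}
[X_g,g']=\{g,g'\},\qquad [X_g,X_{g'}]\ \text{has order $\le1$ and symbol }d\{g,g'\}.
\end{equation}
These brackets are normally ordered sums that are finite on each vector. Two modes will play a special role:
\[
C=S_{1,0},\qquad H=S_{1,-1}=S_{(0)} .
\]

\subsection{}
We use the following results of Frenkel and Gaitsgory.
\begin{enumerate}
\item[(F1)] The algebra $\z^\la$ is polynomial, on generators of positive degree. The module $\Psi(\VV^\la_{crit})$ is freely generated over it by the highest weight vector. On graded $G[[t]]$-integrable modules of critical level, $\Psi$ is concentrated in degree $0$ and exact \cite{FG3,FG4}.
\item[(F2)] The scheme $\Op^\la$ is coisotropic. The Poisson bracket identifies $\Omega^1(\z^\la)$ with the normal bundle $\mathcal N^\la$ of $\Op^\la$ in the ind-scheme of unramified opers \cite[Section 2]{FG4}.
\item[(F3)] We have $\D_{crit}=\bigoplus_{\la\in\Lambda^+}\D^\la$. The annihilators of the powers of $I^\la$ form an exhaustive filtration of $\D^\la$, with
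\[
\gr\D^\la=(\VV^\la_{crit}\otimes_{\z^\la}\VV^\la_{crit})\otimes_{\z^\la}\Sym\mathcal N^\la ,
\]
and $I^\la$ acts on this by contractions \cite[Section 2]{FG4}. This is stated there for simply connected $G$. The general case follows by taking invariants under a central subgroup.
\item[(F4)] The Poisson structure identifies the cotangent algebroid of the space of opers on the punctured disc with the isomonodromy algebroid \cite[Section 4]{FG2}. So the kernel of the Poisson bivector at an oper is the Lie algebra of horizontal sections of its adjoint local system. For an oper without monodromy this is $\check\g$.
\end{enumerate}

Let $\chi^\la\in\Op^\la$ be the point at which all functions of positive degree vanish. Let $\m\subset Z$ be the ideal generated by the $S_{j,n}$ with $n<0$, so that $I^\la+\m$ is the ideal of $\chi^\la$. For $n\ge0$ the element $S_{j,n}-S_{j,n}(\chi^\la)$ lies in $I^\la$. The numbers $S_{j,0}(\chi^\la)$ record the infinitesimal character of $V^\la$, so they determine $\la$. In particular
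\[
C(\chi^\la)=s_\la:=\tfrac12(\la,\la+2\rho).
\]
By (F2), for $g\in Z$,
\begin{equation}\label{nondeg}
\{I^\la,g\}(\chi^\la)=0\quad\Longrightarrow\quad dg\in\m\,\Omega^1(\z^\la).
\end{equation}

\subsection{}\label{type}
Say that a graded $\U$-module $N$ is \emph{of type $\la$} if it is generated by $N^{(\la)}$ and its weights are bounded below. Let $F^nN$ be obtained from $N^{(\la)}$ by applying operators of order at most $n$. By \eqref{comm} all modes commute on $\gr N$. By \eqref{comm} and (F2), the operators $X_g$ with $g\in I^\la$ preserve $N^{(\la)}$. We obtain a surjection
\begin{equation}\label{pbw}
\Sym\Omega^1(\z^\la)\otimes_{\z^\la}N^{(\la)}\twoheadrightarrow\gr N .
\end{equation}
It has three consequences.
\begin{enumerate}
\item[(i)] $I^\la F^nN\subset F^{n-1}N$. Hence $C-s_\la$ is locally nilpotent on $N$, and the sum $\sum\A^\la$ in an unramified extension is direct.
\item[(ii)] $N$ is obtained from $N^{(\la)}$ by applying modes that raise the weight. In particular its lowest weight space lies in $N^{(\la)}$.
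\item[(iii)] Every non-zero submodule $N'$ contains a \emph{singular vector}. By this we mean a non-zero homogeneous vector of $N^{(\la)}$ killed by all $X_{j,n}$ with $n>0$. Indeed $N'^{(\la)}\ne0$ by (i), and we can take a vector of lowest weight in it.
\end{enumerate}

\subsection{}{\scshape Proof of Proposition \ref{pA}.}
Apply the long exact sequence for multiplication by $\hbar$ to each of the two reductions. By (F1), it shows that $\B_{G,\hbar}$ is torsion free and that $\B_{G,\hbar}/\hbar$ embeds into $\B_G$. Since the two embeddings of $\ZZ$ agree, the elements $X(w)$ lie in $\B_{G,\hbar}$. The Peter--Weyl decomposition at generic level \cite[Section 2]{FG4} gives
\[
\B_{G,\hbar}\otimes_RK=\bigoplus_{\la\in\Lambda^+}T^\la_+\otimes_KT^\la_- ,
\]
and $L$ is a conformal vector here. The vector $e^\la$ is the class of a highest weight matrix coefficient, so $\M^\la_\hbar\subset\B_{G,\hbar}$. Its weight is the sum of the two numbers $\pm s_\la/\hbar-\langle\la,\check\rho\rangle$.

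By (F1) and (F3), the block $\B^\la=(\Psi\boxtimes\Psi)(\D^\la)$ is filtered by the annihilators of the powers of $I^\la$. Its associated graded is $\Sym\mathcal N^\la$, and the first step is $\z^\la e^\la$. By \eqref{comm}, the mode $X_{j,n}$ raises this filtration by one. On the associated graded it has the same commutators with all contractions as multiplication by the normal vector $\{\,\cdot\,,S_{j,n}\}$. So it is equal to this multiplication. By (F2), it follows that $\B^\la$ is generated by $e^\la$ and that \eqref{pbw} is an isomorphism for it. In particular $\M^\la_\hbar$ maps onto $\B^\la$, and $\B^0$ is a free $\ZZ$-module.

Up to the weight of $e^\la$, the character of $\B^\la$ is the square of the character of $\z^\la$. The character of the reduction of a Weyl module does not depend on the level \cite{AF}. Hence $\B^\la$ and $T^\la_+\otimes T^\la_-$ have the same character.

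Lift a homogeneous basis of each $\B^\la$ to $\M^\la_\hbar$, and let $B'$ be the $R$-span of all these lifts. They are independent modulo $\hbar$, so $\B_{G,\hbar}/B'$ is torsion free. It is also torsion, by the equality of characters. Therefore $\B_{G,\hbar}=B'=\bigoplus\M^\la_\hbar$ and $M^\la=\B^\la$.

It remains to prove simplicity. A singular vector has the form $ge^\la$, where $g\in\z^\la$ is homogeneous and is killed by the vector fields $\{S_{j,n},\cdot\,\}$, $n>0$. By \eqref{nondeg} and the grading, these fields span the graded tangent space of $\Op^\la$ at $\chi^\la$. Looking at the lowest order part of $g$ at $\chi^\la$, we see that $g(\chi^\la)\ne0$. So $g$ is constant, and (iii) shows that $M^\la$ is simple. \qed

\section{Construction of the Cartan product}\label{cartan}

\subsection{}
Fix distinct real points $z_1,\dots,z_k$ and dominant weights $\la_1,\dots,\la_k$. Let $f(w)$ be a rational function with poles only at the $z_i$ and at $\infty$, and let $\deg f$ be its order of growth at $\infty$. For $u\in\U$ put
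\[
u[f]=\sum_i\Res_{w=z_i}f(w)\,u^{(i)}(w-z_i)\,dw .
\]
This is an operator on any tensor product of $k$ modules. We also regard $S_j[f]$ as an element of $\OO=\z^{\la_1}\otimes\dots\otimes\z^{\la_k}$. Define
\[
\G=\OO/(S_j[f]:\deg f\le d_j-2),\qquad \G'=\OO/(S_j[f]:\deg f<0).
\]
By the residue theorem, $\G$ is the algebra of functions on the scheme of opers on $\mathbb P^1$ that lie in $\Op^{\la_i}$ at $z_i$, have a regular singularity at $\infty$, and are regular elsewhere. For $\G'$ the condition at $\infty$ is only that the functions $S_j(w)$ vanish there.

The following theorem identifies these algebras with the images of Gaudin algebras. In (2), the Gaudin algebra is the one twisted by a principal nilpotent element.

\begin{thm}\label{gaudin}
\begin{enumerate}
\item \textup{(Rybnikov \cite{Ry}.)} The algebra $\G$ acts faithfully and diagonalizably, with simple spectrum, on the space of highest vectors of $\bigotimes V^{\la_i}$. On highest vectors of weight $\nu$, the element $S_j[w^{d_j-1}]$ acts by $S_{j,0}(\chi^\nu)$. The element $H^{(i)}$ acts by $\sum_{k\ne i}\Omega_{ik}/(z_i-z_k)$, where $\Omega$ is the Casimir tensor.
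\item \textup{(Feigin, Frenkel and Rybnikov \cite{FFR}.)} The space $\bigotimes V^{\la_i}$ is a free $\G'$-module of rank one. The element $S[w]$ acts as half the diagonal Casimir operator plus an operator that lowers $\g$-weights.
\end{enumerate}
\end{thm}

\subsection{}
Place modules $N_1$ and $N_2$, of types $\la$ and $\mu$, at the points $1$ and $0$. Let $\mathcal Y:N_1\otimes N_2\to N((z))$ be an intertwining operator. Setting $z=1$ gives a map $\mathcal Y_1$ into the product of the weight spaces of $N$. If the weights of $N$ are bounded below and $f=\sum f_nw^n$ near $\infty$, the Jacobi identity gives
\begin{equation}\label{ward}
\mathcal Y_1\circ u[f]=\sum_nf_nu_{(n)}\circ\mathcal Y_1 .
\end{equation}
Call a functional on $N_1\otimes N_2$ \emph{invariant} if it kills the images of all $S_j[f]$ and $X_j[f]$ with $\deg f\le d_j-2$. If $\theta$ is a functional on the lowest weight space of $N$, then $\theta\circ\mathcal Y_1$ is invariant by \eqref{ward}.

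\begin{lem}\label{fusion}
\begin{enumerate}
\item An invariant functional is determined by its restriction to $E=N_1^{(\la)}\otimes N_2^{(\mu)}$. This restriction factors through $\G\otimes_\OO E$.
\item If $N$ is of type $\nu$ and $\mathcal Y\ne0$, then $V^\nu\subset V^\la\otimes V^\mu$.
\item An invariant functional $\varphi$ on $M^\la\otimes M^\mu$ with $\varphi\circ S[w]=s_{\la+\mu}\varphi$ is determined by $\varphi(e^\la\otimes e^\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{pbw}, $\gr(N_1\otimes N_2)$ is a quotient of $\Sym\Omega^1(\OO)\otimes_\OO E$. The symbol of $X_j[f]$ is the differential of $S_j[f]$. So the associated graded of the space of coinvariants is a quotient of $\Sym_\G\Omega^1(\G)\otimes_\OO E$. By Theorem \ref{gaudin}, $\G$ is a finite product of copies of $\CC$, and therefore $\Omega^1(\G)=0$.

(2) Replace $N$ by the submodule spanned by the coefficients of $\mathcal Y$. By (1), the map from $\G\otimes_\OO E$ to its lowest weight space is non-zero. This map intertwines $S_j[w^{d_j-1}]$ with $S_{j,0}$. Now compare eigenvalues, using Theorem \ref{gaudin} and \ref{type}(i).

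(3) The constituent $V^{\la+\mu}$ occurs once in $V^\la\otimes V^\mu$, and $s_\nu<s_{\la+\mu}$ for all other constituents. So $\G/(S[w]-s_{\la+\mu})=\CC$, and we apply (1).
\end{proof}

\subsection{}\label{free}
Let $b^\xi(z)$, $\xi\in\mathfrak h\simeq\mathfrak h^*$, be Heisenberg fields of level $\hbar(\,,)$. The Miura map embeds $\W_\hbar$ into the vertex algebra they generate, and sends $W_1$ to $\frac12(b,b)+\partial b^{\hbar\check\rho-\rho}$. Over $K$, the module $T^\la_+$ is the submodule generated by the highest weight vector in the Fock module of weight $\la$ \cite[Section 3]{AF}.

Put $p=b\otimes1$ and $\gamma=(b\otimes1-1\otimes\bar b)/\hbar$. Since $1\otimes\bar b=p-\hbar\gamma$, the vertex $R$-algebra generated by $p$ and $\gamma$ contains $\U_\hbar$. Modulo $\hbar$, the only non-zero commutators are
\[
[p^\xi_m,\gamma^\eta_n]=m(\xi,\eta)\delta_{m+n,0}.
\]
For $\mu\in P$ let $\Pi_\mu$ be the Fock module of these fields generated by a vector $e^\mu$, with $p_0^\xi=(\xi,\mu)$ and $\gamma_0=0$. The sum $\Pi=\bigoplus_{\mu\in P}\Pi_\mu$ is a half-lattice vertex algebra, with
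\begin{equation}\label{vertex}
Y(e^\mu,z)=e^\mu\exp\Big(-\sum_{n\ne0}\frac{\gamma^\mu_n}{n}z^{-n}\Big).
\end{equation}
Reducing the Miura maps modulo $\hbar$ gives maps $M^\la\to\Pi_\la$ that preserve $e^\la$. They are injective because $M^\la$ is simple. In $\Pi_0$ we have
\[
S=\tfrac12(p,p)-\partial p^\rho,\qquad L=(p,\gamma)-\partial\gamma^\rho+2\partial p^{\check\rho}.
\]
So $L$ is a conformal vector of $\Pi$, and $e^\mu$ has weight $-2\langle\mu,\check\rho\rangle$. On $\Pi_\mu$,
\begin{equation}\label{CH}
C=s_\mu+\sum_{n\ge1}(p_{-n},p_n),\qquad H=p^\mu_{-1}+\sum_{n\ge1}(p_{-n-1},p_n).
\end{equation}
Both sums lower the degree in the variables $\gamma_{-n}$. Hence $C-s_\mu$ is locally nilpotent on $\Pi_\mu$, and \emph{$H$ is injective on $\Pi_\mu$ if $\mu\ne0$.}

\subsection{}{\scshape Proof of Proposition \ref{pB}.}
The first assertion is Lemma \ref{fusion}(2). We claim that $\C\subset\Pi$ is a subalgebra.

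Suppose that the products of elements of $M^\la$ and $M^\mu$ span a non-zero submodule of $\Pi_{\la+\mu}/M^{\la+\mu}$. Choose a $C$-eigenfunctional on its lowest weight space, which is finite dimensional. This gives a non-zero invariant functional $\varphi$ on $M^\la\otimes M^\mu$. The coefficient of $e^{\la+\mu}$ in $\Pi_{\la+\mu}$ gives another one, $\varphi'$. By \eqref{CH} and Lemma \ref{fusion}(3) they are proportional. On the other hand, by \eqref{ward}, they are eigenfunctionals of $L[w]$, and the eigenvalues are the two lowest weights. These weights differ, since $e^{\la+\mu}\in M^{\la+\mu}$. This contradiction proves the claim and defines $Y^0$.

Finally, $M^{\la+\mu}$ is simple, so an intertwining operator into it is determined by the coefficient of $e^{\la+\mu}$. The last assertion follows from Lemma \ref{fusion}(3). \qed

\section{The blocks of a simple extension}\label{simple}

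In this section we prove Proposition \ref{pC}. Let $\A$ be a simple unramified extension with $\A^0=\U$, and let $\pr_\nu$ be the projection onto $\A^\nu$. Vectors are taken to be homogeneous.

\subsection{}\label{form}
The operator $L_1$ is locally nilpotent on $\A$, and $\U$ has no vectors of weight $1$. So $\A$ has a symmetric invariant bilinear form $(\,,)$ for which $(\one,v)$ is the coefficient of $\one$ in $\pr_0v$ \cite{Li,Ro}. Its radical is an ideal, hence zero. Since $S_j$ and $X_j$ are quasi-primary, the adjoints of their modes are
\[
S_{j,n}^\dagger=(-1)^{d_j}S_{j,-n},\qquad X_{j,n}^\dagger=(-1)^{d_j}X_{j,-n}.
\]
By invariance,
\begin{equation}\label{pairing}
\langle b,a\rangle:=(\one,Y(b,1)a)=(e^{L_1}(-1)^{L_0}b,\,e^{L_1}a).
\end{equation}
Lemma \ref{fusion}(2) now shows that $\A^\mu$ pairs only with $\A^{\mu^*}$.

A singular vector of $\A^\mu$ is orthogonal to the images of all raising modes. By \ref{type}(ii), it therefore pairs non-trivially with $\A^{(\mu^*)}$. Since $L_1$ preserves each $\A^{(\nu)}$, the pairings $(\,,)$ and $\langle\,,\rangle$ have the same rank on $\A^{(\mu)}\times\A^{(\mu^*)}$. This rank is non-zero if $\A^\mu\ne0$. We will show that it is one.

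\subsection{}
Put
\[
\mathcal E=\Hom_\g(V^\la,V^{\mu^*}\otimes V^\mu\otimes V^\la)=\End_\g(V^\mu\otimes V^\la),
\]
and place $\mu^*,\mu,\la$ at the points $1,z,0$. Let $J_k$ be an orthonormal basis of $\g$ that acts by Hermitian operators, and let it act on the factor $V^\mu$. The Gaudin Hamiltonian at the point $z$ is
\[
h(z)A=\frac1z\,\Omega A+\frac1{1-z}\sum_kJ_kAJ_k,\qquad A\in\mathcal E .
\]
The next lemma is suggested by the description of the real Gaudin spectrum in terms of crystals \cite{HKRW}. Its proof is Lieb's reflection positivity argument \cite{Lb}.

\begin{lem}\label{perron}
For $0<z<1$ the largest eigenvalue of $h(z)$ is simple.
\end{lem}

\begin{proof}
The element $\Omega$ is central in $\mathcal E$. So $h=h(z)$ preserves the Hermitian elements, and it is self-adjoint for the trace form. Let $A$ be a Hermitian eigenvector for the largest eigenvalue. Write $A=A_+-A_-$ with $A_\pm\ge0$ and $A_+A_-=0$. Then $\operatorname{tr}(A_+\,hA_-)\ge0$. Hence the Rayleigh quotient of $A_++A_-$ is at least that of $A$, and $A_\pm$ lie in the same eigenspace.

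For $v\in\ker A_\pm$, the eigenvalue equation gives $\sum_k\langle A_\pm J_kv,J_kv\rangle=0$. So $\ker A_\pm$ is stable under the $J_k$ as well as under the diagonal $\g$. Since $V^\mu\otimes V^\la$ is irreducible over $\g\oplus\g$, each of $A_\pm$ is zero or invertible. Thus $A$ is definite. The trace is therefore injective on the Hermitian part of the eigenspace, which proves the lemma.
\end{proof}

\subsection{}
Suppose that $\A^\la\ne0$. Let $\theta$ be a non-zero functional on its lowest weight space, extended by zero to the other weight spaces and blocks. Take $a\in\A^{(\mu^*)}$, $b\in\A^{(\mu)}$ and $c\in\A^{(\la)}$.

\begin{lem}\label{crossing}
There is a function $\Phi^+(a,b,c)$ of $z$, analytic on $(0,1)$ and meromorphic at $0$ and $1$, whose Laurent expansions at these two points are
\begin{align}
&\theta\big(Y(a,1)\pr_{\la+\mu}Y(b,z)c\big),\label{at0}\\
&\theta\big(Y(\pr_0Y(b,z-1)a,1)c\big).\label{at1}
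\end{align}
For each $z\in(0,1)$, the algebra $\z^{\mu^*}\otimes\z^\mu\otimes\z^\la$ acts on the trilinear form $\Phi^+$ through a character.
\end{lem}

\begin{proof}
The series $\Phi(a,b,c)=\theta(Y(a,1)Y(b,z)c)$ is the expansion of a rational function with poles only at $0,1,\infty$. For fixed $z\in(0,1)$, the three-point version of \eqref{ward} shows that $\OO$ acts on $\Phi$ through $\G$. It also shows that $S_j[w^{d_j-1}]$ acts by $S_{j,0}(\chi^\la)$. By Theorem \ref{gaudin}, $\OO$ therefore acts through its image in $\End\mathcal E$. In this action, applying $H$ to $b$ corresponds to $h(z)$.

Let $\pi$ be the projector onto the top eigenline of $h(z)$. By Lemma \ref{perron}, it is a polynomial in $h(z)$ with coefficients analytic on $(0,1)$. Substitute $H$ for $h(z)$ and put
\[
\Phi^+(a,b,c)=\Phi(a,\pi b,c).
\]
The last assertion holds because $\pi$ has rank one.

Near $z=0$ use the operator $u=s_\la+s_\mu+zh(z)$. It is regular at $z=0$, where it is half the Casimir operator of $V^\mu\otimes V^\la$. Its largest eigenvalue there is $s_{\la+\mu}$, which is simple. So $\pi=q(u)$ for a polynomial $q$ with coefficients holomorphic at $0$. We can choose $q$ so that, at $z=0$, we have $q(s_{\la+\mu})=1$ and $q(s_\nu)=0$ for the other $V^\nu\subset V^\mu\otimes V^\la$. The commutator formula gives
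\[
C\,Y(b,z)c=Y((s_\la+s_\mu+zH)b,z)c .
\]
Hence the expansion of $\Phi^+$ at $0$ is $\theta(Y(a,1)q(C)Y(b,z)c)$.

Replacing $q$ by $3q^2-2q^3$ does not change $\pi$. After $k$ such replacements, $q-1$ lies in $(z,u-s_{\la+\mu})^{2^k}$, and $q$ lies in $(z,u-s_\nu)^{2^k}$ for the other $\nu$. By Lemma \ref{fusion}(2) only these blocks occur in $Y(b,z)c$, and $C-s_\nu$ is locally nilpotent on $\A^\nu$. So $q(C)Y(b,z)c$ converges coefficientwise to $\pr_{\la+\mu}Y(b,z)c$. This proves \eqref{at0}.

Near $z=1$ use $u'=2s_\mu+(z-1)h(z)$. At $z=1$ it is half the Casimir operator of $V^{\mu^*}\otimes V^\mu$. Its smallest eigenvalue on $\mathcal E$ is $0$, which is simple. Since $z-1<0$, this eigenvalue continues to the top eigenvalue of $h(z)$. Write $\pi$ as a polynomial in $u'$. Adding a multiple of the characteristic polynomial of $u'$, we may assume that at $z=1$ it vanishes at $s_\nu$ for every non-trivial $V^\nu\subset V^{\mu^*}\otimes V^\mu$. The expansion of $\Phi$ at $1$ is $\theta(Y(Y(b,z-1)a,1)c)$, and the same argument proves \eqref{at1}.
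\end{proof}

With $t=z-1$, the series \eqref{at1} has the form
\begin{equation}\label{lead}
t^{-\wt a-\wt b}\big(\langle b,a\rangle\,\theta(c)+O(t)\big).
\end{equation}
If $\A^\mu\ne0$, this is non-zero for suitable $a,b,c$, by \ref{form}. Then \eqref{at0} is non-zero too. Thus $\Gamma=\{\la\mid\A^\la\ne0\}$ is a monoid stable under $*$, and the two components named in Proposition \ref{pC} are non-zero. It remains to show that $\A^\mu\simeq M^\mu$ for $\mu\in\Gamma$.

\subsection{}
Let $\widehat\U$ and $\widehat\ZZ$ be the products of the weight spaces of $\U$ and $\ZZ$. The algebra $\widehat\ZZ$ acts on $\widehat\U$ by the $(-1)$-st product. Put $E=\A^{(\mu)}\otimes\A^{(\mu^*)}$ and define
\[
m:E\to\widehat\U,\qquad m(b\otimes a)=\pr_0Y(b,1)a .
\]
Choose $a_0,b_0$ with $\langle b_0,a_0\rangle=1$, and put $v_0=m(b_0\otimes a_0)=\one+\cdots$.

\begin{lem}\label{cyclic}
We have $m(E)\subset\widehat\ZZ\,v_0$.
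\end{lem}

\begin{proof}
Let $\OO=\z^\mu\otimes\z^{\mu^*}$. Let $\mathcal J$ be the ideal and $\OO_0$ the subalgebra generated by the $S_j[f]$ with $\deg f<0$. By \eqref{ward}, $m$ turns these generators into multiplications by elements of $\widehat\ZZ$ without constant term. It turns $S_j[w^{n+d_j-1}]$ into $S_{j,n}$, so $m(E)$ is stable under $Z$.

Fix $k$, and consider $m$ modulo weights $\ge k$. It kills $\mathcal J^kE$. By Theorem \ref{gaudin}(2) we can write $\OO/\mathcal J^k=\OO'\times\OO''$, with $S[w]$ nilpotent in $\OO'$ and invertible in $\OO''$. Moreover $\OO'/\mathcal J\OO'=\CC$, because the trivial representation occurs once in $V^\mu\otimes V^{\mu^*}$. Hence $\OO_0$ maps onto $\OO'$. Since $C$ is locally nilpotent on $\U$, the truncated map factors through $\OO'\otimes_\OO E$. So for each mode $S_{j,n}$ there is $\zeta\in\widehat\ZZ$ such that $S_{j,n}-\zeta$ vanishes on $m(E)$ modulo weights $\ge k$.

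Let $v\in m(E)$ have lowest component $v'$, of weight $r$. Let $S_{j,n}\in I^0$, and take $k>r-n$. Recall that $\U$ is free over the domain $\ZZ$. So $\zeta$ has no components of weight less than $-n$, and $S_{j,n}v'=\zeta'v'$, where $\zeta'$ is its component of weight $-n$. But $S_{j,n}$ commutes with $\zeta'$ and is locally nilpotent on $\U$. Hence $\zeta'=0$.

The ideal $I^0$ is generated by such modes, so $v'\in\U^{(0)}=\ZZ$. Then $v-v'v_0$ lies in $m(E)$ and starts in a higher weight. Iterating proves the lemma.
\end{proof}

\begin{lem}\label{rankone}
The invariant form has rank one on $\A^{(\mu)}\times\A^{(\mu^*)}$.
\end{lem}

\begin{proof}
Take $\la=\mu$ in Lemma \ref{crossing}. For $v\in\widehat\U$ consider the functional
\[
\ell_v(c)=\theta(Y(t^{L_0}v,1)c)\in\CC[[t]],\qquad c\in\A^{(\mu)} .
\]
The series \eqref{at1} equals $t^{-\wt a-\wt b}\ell_{m(b\otimes a)}(c)$. If $\zeta\in\ZZ$, then $\zeta v_0\in m(\OO\cdot b_0\otimes a_0)$. So $\ell_{\zeta v_0}$ is proportional to $\ell_{v_0}\ne0$ over $\CC((t))$, by the last assertion of Lemma \ref{crossing}. By $t$-adic continuity the same holds for $\zeta\in\widehat\ZZ$. Lemma \ref{cyclic} now gives
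\[
\Phi^+(a,b,c)\,\Phi^+(a',b',c')=\Phi^+(a,b,c')\,\Phi^+(a',b',c).
\]

Next apply skew-symmetry $Y(b,z)c=e^{z\partial}Y(c,-z)b$ in \eqref{at0}. Since $\theta\circ\partial=0$, near $z=0$ we get
\[
\Phi^+(a,b,c)(z)=(1-z)^{\wt\theta-\wt a-\wt b-\wt c}\ \Phi^+(a,c,b)\Big(\frac z{z-1}\Big).
\]
So the previous identity also holds with the roles of the last two arguments exchanged:
\[
\Phi^+(a,b,c)\,\Phi^+(a',b',c')=\Phi^+(a,b',c)\,\Phi^+(a',b,c').
\]
Continue this along $(0,1)$, and take $c=c'$ with $\theta(c)\ne0$. Then \eqref{lead} gives $\langle b,a\rangle\langle b',a'\rangle=\langle b',a\rangle\langle b,a'\rangle$. We conclude by \ref{form}.
\end{proof}

\subsection{}{\scshape End of the proof of Proposition \ref{pC}.}
By \ref{form} and Lemma \ref{rankone}, the modules $\A^\mu$ and $\A^{\mu^*}$ each have a unique singular vector up to scalar. Call them $e$ and $e^*$. Neither lies in the kernel of the rank one form, so we can arrange that $(e,e^*)=1$. By \ref{type}(iii), the module generated by $e^*$ is simple. Its orthogonal in $\A^\mu$ is a submodule that does not contain $e$, so it is zero. Hence $\A^\mu$ embeds in the contragredient of a simple module, and is simple.

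By uniqueness, $X_{j,0}e=x_je$ for some scalars $x_j$. A simple lowest weight module is determined by the eigenvalues of the zero modes on its lowest weight vector. So it suffices to show that the $x_j$ depend only on $\mu$. Indeed, the argument then applies equally to $M^\mu\subset\B_G$ for simply connected $G$.

Let $\mathfrak k$ be the space of linear combinations $\xi$ of the $S_{j,n}$ with $\{\xi,\cdot\,\}(\chi^\mu)=0$. It is a graded Lie algebra, with $[dg,dg']=d\{g,g'\}$, the differentials being taken at $\chi^\mu$. By (F4) it is isomorphic to $\check\g$, hence perfect. It contains all the $S_{j,0}$, by the grading and coisotropy.

Let $\xi\in\mathfrak k$ be homogeneous. By \eqref{nondeg} there is a homogeneous $g\in I^\mu$ whose differential at $\chi^\mu$ is $\xi$. Put $\psi=(\,\cdot\,,e^*)$. We claim that
\begin{equation}\label{eigen}
\psi\circ X_g\ \text{ is a multiple of }\psi\text{ on }\A^{(\mu)}.
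\end{equation}

The difference $X_g-X_\xi$ is a sum of terms $g_1X_{j,n}$ with $g_1\in\m$ or $g_1\in I^\mu$. Terms of the first kind are killed by $\psi$. Terms of the second kind act on $\A^{(\mu)}$ as $\{g_1,S_{j,n}\}\in\z^\mu$, and this multiplies $\psi$ by a scalar. So it is enough to treat $X_\xi$.

For any mode $\xi'=S_{j,n}$, taking adjoints in $([X_\xi,\xi']e,e^*)$ gives
\[
\{\xi^\dagger,\xi'^\dagger\}(\chi^{\mu^*})=-\{\xi,\xi'\}(\chi^\mu)=0 .
\]
By \eqref{nondeg} and \eqref{pbw}, it follows that $X_{\xi^\dagger}e^*\in\A^{(\mu^*)}+\m\A^{\mu^*}$. The second summand is orthogonal to $\A^{(\mu)}$, since $\m^\dagger\subset I^\mu$. Now $\psi\circ X_\xi=(\,\cdot\,,X_{\xi^\dagger}e^*)$, and \eqref{eigen} follows from Lemma \ref{rankone}.

Let $\xi,\xi'\in\mathfrak k$ have opposite degrees, with lifts $g,g'\in I^\mu$, and write $[\xi,\xi']=\sum_{j}\kappa_jS_{j,0}$. The operators $X_g$ and $X_{g'}$ preserve $\A^{(\mu)}$. So \eqref{eigen} and \eqref{comm} give
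\[
0=\psi([X_g,X_{g'}]e)=\sum_j\kappa_jx_j+\kappa_0 .
\]
To obtain the second equality, move the modes $X_{j,n}$ to the right for $n\ge0$ and to the left for $n<0$. The remaining terms are values of functions at $\chi^\mu$, so $\kappa_0$ depends only on $\mu$, $g$ and $g'$. Since $\mathfrak k$ is perfect, the vectors $(\kappa_1,\dots,\kappa_\ell)$ span $\CC^\ell$. These equations therefore determine the $x_j$. \qed

\section{Construction of the map $\delta$}\label{delta}

\subsection{}
It remains to prove Proposition \ref{pD}. Let $\phi$ be a cocycle of degree $\beta\in\Z\Gamma$. In this section $Y$ denotes the product of $\Pi$, which restricts to $Y^0$ on $\C$. The point is that $\phi$ becomes a coboundary when it is given values in $\Pi$.

\begin{lem}\label{cob}
There are weight preserving linear maps $\delta:M^\mu\to\Pi_{\mu-\beta}$, $\mu\in\Gamma$, such that
\begin{equation}\label{coboundary}
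\phi(a,z)b=Y(\delta a,z)b+Y(a,z)\delta b-\delta(Y(a,z)b).
\end{equation}
\end{lem}

\begin{proof}[Proof of \textup{(}Lemma \ref{cob} $\Rightarrow$ Proposition \ref{pD}\textup{)}]
The lowest weight of $\Pi_{\mu-\beta}$ exceeds the weight of $e^\mu$ by $2\hgt\beta$. Hence $\delta e^\mu=0$. Since $S$ has weight $2$, the vector $\delta S\in\Pi_{-\beta}$ is zero if $\hgt\beta\ge2$, and is a multiple of $e^{-\beta}$ if $\beta$ is simple. Equation \eqref{coboundary} is linear in $(\phi,\delta)$. So it suffices to show that $\delta S=0$ implies $\phi=0$.

By Proposition \ref{pB}, $\phi(u,z)=0$ for $u\in\U$. Thus \eqref{coboundary} gives
\[
\delta(u_{(n)}b)=u_{(n)}\delta b+(\delta u)_{(n)}b,\qquad u\in\U .
\]
If $\delta S=0$, then $\delta$ commutes with $H=S_{(0)}$. Now $H\in I^0$ is locally nilpotent on $\U$, and it is injective on $\Pi_{-\beta}$ by \ref{free}. So $\delta$ vanishes on $\U$. Then $\delta$ is a map of $\U$-modules that kills the generators $e^\mu$. Hence $\delta=0$ and $\phi=0$.
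\end{proof}

\subsection{}{\scshape Proof of Lemma \ref{cob}.}
Let $\widetilde\C=\C_\Gamma\oplus\epsilon\Pi$, with the product $\widetilde Y=Y+\epsilon\phi$. This is a vertex algebra, and it is graded by $P$ if we give $\epsilon$ degree $\beta$. Define the \emph{depth} of a vector of degree $\mu$ and weight $n$ to be $n+2\langle\mu,\check\rho\rangle$. Depths are non-negative, and
\[
\operatorname{depth}(a_{(k)}b)=\operatorname{depth}(a)+\operatorname{depth}(b)-k-1 .
\]

Since $0\ne\beta\in\Z\Gamma$, there is $\la\in\Gamma$ with $(\la,\beta)\ne0$. The vector $e=e^\la$ has depth $0$. So $e_{(k)}e=0$ for $k\ge0$, the modes of $e(z)=\widetilde Y(e,z)$ commute, and $\widetilde Y(e^{n\la},z)=e(z)^n$ for $n\ge0$. We will construct $\delta$ from the residue of $\log e(z)$.

\smallskip
\emph{Step 1: localization.} Put $x=e_{(-1)}$. By \eqref{vertex}, $x$ acts on $\Pi$ as the shift by $\la$ times a locally unipotent operator. So it is bijective on $\Pi$ and injective on $\widetilde\C$. The space $\widetilde\C_x=\CC[x^{\pm1}]\otimes_{\CC[x]}\widetilde\C$ therefore contains $\widetilde\C$, and $\widetilde\C_x/\epsilon\Pi$ embeds into $\Pi$. We have
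\[
[x,\widetilde Y(a,z)]=\sum_{k\ge0}(-1)^kz^{-k-1}\widetilde Y(e_{(k)}a,z),
\]
and $e_{(k)}$ lowers depth for $k\ge0$. Hence $\operatorname{ad}x$ is locally nilpotent on the algebra generated by all the modes, which contains $\partial=L_{-1}$. By Ore localization this algebra acts on $\widetilde\C_x$. For each of its elements $A$, the operator
\[
x^{-n}Ax^n=\sum_k\binom nk(-x^{-1}\operatorname{ad}x)^kA
\]
is polynomial in $n$.

Call a linear map $D:\widetilde\C\to\widetilde\C_x$ a \emph{derivation} if
\begin{equation}\label{der}
D(\widetilde Y(a,z)b)=\widetilde Y(a,z)Db+e^{z\partial}\widetilde Y(b,-z)Da .
\end{equation}

\emph{Step 2: the logarithm.} Write $e(z)=x+y(z)$. Every coefficient of $y(z)$ changes the depth. So $\Res y(z)^kv=0$ for each fixed $v$ and all large $k$. It follows that
\[
P_nv:=x^{-n}(e^{n\la})_{(0)}v=\sum_{k\ge1}\binom nkx^{-k}\Res y(z)^kv
\]
is a polynomial in $n$ without constant term. Let $\Theta v$ be its linear coefficient.

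Each zero mode $(e^{n\la})_{(0)}$, $n\ge0$, satisfies \eqref{der}. Multiply that identity by $x^{-n}$. Each coefficient in $z$ is a sum whose length is bounded by the depths, independently of $n$. So it is an identity between polynomials in $n$. Since $P_0=0$, its linear term says that $\Theta$ is a derivation. The operator $H=S_{(0)}$ satisfies $[H,\widetilde Y(a,z)]=\widetilde Y(Ha,z)$ and commutes with $\partial$. Therefore
\[
D=H\Theta-\Theta H
\]
is a derivation too. It preserves degree and weight.

\smallskip
\emph{Step 3: the map $\delta$.} On $\Pi$, formula \eqref{vertex} gives $\Theta=-\gamma^\la_1$. By \eqref{CH}, $D$ then acts on $\Pi_\mu$ as the scalar $[\gamma_1^\la,H]=(\la,\mu)$. This computes $D$ both on $\epsilon\Pi$ and modulo $\epsilon\Pi$.

Let $D_0$ be the derivation of $\widetilde\C$ that acts in degree $\mu$ by $(\la,\mu)$. It agrees with $D$ modulo $\epsilon\Pi$, but it acts on $\epsilon\Pi_\mu$ by $(\la,\mu+\beta)$. So
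\[
D'=\frac{D_0-D}{(\la,\beta)}
\]
is a derivation with values in $\epsilon\Pi$, and it is the identity on $\epsilon\Pi$. Define $\delta$ by $D'|_{\C_\Gamma}=\epsilon\delta$. For $a,b\in\C_\Gamma$, the identity \eqref{der} for $D'$ is exactly \eqref{coboundary}, by skew-symmetry in $\Pi$. This proves the lemma, and completes the proofs of Theorems \ref{main} and \ref{main2}. \qed

\end{document}
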